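\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Xh}{X_{\rm hc}}

\title[Sofic mean dimension depends on the approximation]{A Short Proof That Sofic Mean Dimension Depends on the Sofic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Li and Z.~Liu showed that the hard-core subshift of $[0,1]^{F_2}$ has sofic mean dimension $1/2$ for one sofic approximation and a value in $[1/5,9/20]$ for another. We give a short proof of their theorem. In suitable coordinates every microstate is close to a sparse vector, and shifted cubical grids then give an explicit open cover of the required order. The proof does not use metric mean dimension or its comparison with mean dimension. A single expectation yields one approximation, and the other is its double cover.
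\end{abstract}

\maketitle

\section{Introduction}

Mean dimension originates in work of Gromov \cite{Gro99} and of Lindenstrauss and Weiss \cite{LW00}. H.~Li \cite{Li13} defined it for actions of sofic groups, relative to a sofic approximation $\Sigma$, and left open whether the value can change with $\Sigma$ \cite[Remark 2.7]{Li13}. Airey, Bowen and Lin \cite{ABL22} found a mixing action with two different positive sofic entropies. Recently X.~Li and Z.~Liu \cite{LL26} did the same for sofic mean dimension. The purpose of this paper is to give a simpler proof of their result.

Let $F_r$ be the free group on a set $S$ of $r$ generators. The system studied in \cite{LL26} is the \emph{hard-core subshift}
\[
\Xh=\{x\in[0,1]^{F_r}: x_gx_{gs}=0\text{ for all }g\in F_r,\ s\in S\},
\qquad (hx)_g=x_{h^{-1}g}.
\]
A homomorphism $\sigma:F_r\to\Sym(V)$ determines a graph $\cG_\sigma$ on $V$, in which $v$ is joined to $\sigma(s)v$ for each $s\in S$. The first theorem expresses mean dimension through the independence number $\alpha(\cG_\sigma)$.

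\begin{theorem}[Model-dimension formula, {\cite[Theorem 1.1]{LL26}}]\label{thm:formula}
For a sofic approximation $\Sigma=(\sigma_n:F_r\to\Sym(V_n))_{n\ge1}$ by homomorphisms,
\begin{equation}\label{eq:formula}
\mdim_\Sigma(\Xh)=q_\Sigma:=\limsup_{n\to\infty}\frac{\alpha(\cG_{\sigma_n})}{|V_n|}.
\end{equation}
The lower and upper sofic metric mean dimensions for the pseudometric $\rho_0(x,x')=|x_e-x'_e|$ also equal $q_\Sigma$.
\end{theorem}

The harder half of \eqref{eq:formula} is the upper bound. Li and Liu obtain it indirectly. They count separated sets for $\rho_0$, pass from $\rho_0$ to compatible metrics by \cite[Proposition 4.5]{Li13}, and apply the comparison theorem \cite[Theorem 6.1]{Li13}, which rests on the compression argument of Lindenstrauss and Weiss.

We replace these three steps by one explicit cover. We describe a microstate by its identity coordinates \emph{together with its equivariance errors}. At most $k$ of these numbers exceed a small threshold, where $k$ is only slightly larger than $\alpha(\cG_\sigma)$. By the pigeonhole principle, such a vector lies in an open cell of one of $k+1$ shifted cubical grids, so these cells form a cover of order at most $k$.

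The second theorem is the main result.

\begin{theorem}[Approximation dependence, {\cite[Theorem 1.2]{LL26}}]\label{thm:main}
The action $F_2\curvearrowright\Xh$ is topologically mixing, and $F_2$ has sofic approximations $\Sigma_{\rm unif}$ and $\Sigma_{\rm bip}$ by homomorphisms for which
\[
\frac15\le\mdim_{\Sigma_{\rm unif}}(\Xh)\le\frac9{20}<\frac12=\mdim_{\Sigma_{\rm bip}}(\Xh).
\]
\end{theorem}

As in \cite{LL26}, we obtain $\Sigma_{\rm unif}$ from two random permutations. On $20n$ points the first-moment estimate reduces to the inequality $3\cdot15^4<\binom{20}9$, so no asymptotic analysis is needed. One weighted sum controls all words at once and replaces the diagonal selection. For $\Sigma_{\rm bip}$ we take the bipartite double cover of $\Sigma_{\rm unif}$, which removes the separate construction from residual finiteness.

Several ingredients come from earlier work. From \cite{LL26} we keep the proof of mixing, the cube used for the lower bound, the observation that the large identity coordinates of a microstate form an almost independent set, and the greedy bound $1/5$. Shifted families of disjoint cubes are a classical device, used by Kolmogorov and Ostrand \cite{Ost65}. The principle that small coordinates cost no dimension underlies the width estimates for $\ell^p$-balls of Gournay \cite{Gou07} and Tsukamoto \cite{Tsu08}. Sparsity of equivariance errors is exploited for amenable groups in \cite[Section 3]{Li13}. First-moment bounds for the independence ratio of regular graphs go back to Bollob\'as \cite{Bol81}, and the asymptotic freeness of random permutations to Nica \cite{Nic93}. We prove everything that we need from these sources. Apart from the definition of $\mdim_\Sigma$, the only result we quote is Lebesgue's covering theorem.

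Section \ref{sec2} fixes notation. Section \ref{sec3} proves mixing and Theorem \ref{thm:formula}. Section \ref{sec4} treats the double cover, and Section \ref{sec5} constructs $\Sigma_{\rm unif}$ and finishes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec2}

\subsection{Sofic approximations}
A \emph{homomorphic sofic approximation} of $F_r$ is a sequence $\Sigma$ of homomorphisms $\sigma_n:F_r\to\Sym(V_n)$, with $V_n$ finite and $|V_n|\to\infty$, such that
\[
|\Fix(\sigma_n(g))|=o(|V_n|)\qquad\text{for every }g\ne e.
\]
Here $\Fix$ denotes the set of fixed points.

\subsection{Sofic mean dimension}
Let $\rho$ be a continuous pseudometric on $\Xh$, let $F\subseteq F_r$ be finite and nonempty, and let $\delta>0$. The space of \emph{microstates} $\Map(\rho,F,\delta,\sigma)\subseteq\Xh^V$ consists of the maps $\varphi:V\to\Xh$ with
\[
\sum_{v\in V}\rho\bigl(\varphi(\sigma(g)v),\,g\varphi(v)\bigr)^2\le\delta^2|V|
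\qquad(g\in F).
\]
The \emph{order} of a finite cover is the largest number of members with a common point, minus one. For a finite open cover $\cU$ of $\Xh$, let $D(\cU,\rho,F,\delta,\sigma)$ be the least order of a finite open cover of $\Map(\rho,F,\delta,\sigma)$ that refines the product cover $\cU^V$. Following \cite{Li13},
\[
\mdim_\Sigma(\Xh)=\sup_{\cU}\,\inf_{F,\delta}\,\limsup_{n\to\infty}
\frac{D(\cU,\rho,F,\delta,\sigma_n)}{|V_n|},
\]
where any compatible metric $\rho$ may be used \cite[Lemma 2.9]{Li13}. From now on we take
\[
\rho(x,x')=\sum_{g\in F_r}c_g|x_g-x'_g|,
\]
with positive summable weights $c_g$ and $c_e=1$. Then $\rho\ge\rho_0$, so every microstate for $\rho$ is a microstate for $\rho_0$.

\begin{lemma}[Lebesgue's covering theorem; see {\cite[Lemma 3.2]{LW00}}]\label{lem:lebesgue}
If no member of a finite open cover of $[0,1]^m$ meets two opposite faces, then the cover has order at least $m$.
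\end{lemma}

The upper bound will come from the following observation.

\begin{lemma}[Shifted grids]\label{lem:grids}
Let $\tau>0$ and let $k\ge0$ be an integer. Suppose that every point of a bounded set $K\subseteq\R^m$ has at most $k$ coordinates outside $[-\tau,\tau]$. Then $K$ has a finite cover of order at most $k$ by open axis-parallel cubes of side $3\tau$.
\end{lemma}

\begin{proof}
Choose distinct $t_0,\dots,t_k\in(\tau,2\tau)$ and put $\Gamma_j=t_j+3\tau\Z$. These $k+1$ sets are pairwise disjoint and miss $[-\tau,\tau]$. The coordinates of a point of $K$ therefore meet at most $k$ of them, so
\[
K\subseteq\bigcup_{j=0}^k(\R\setminus\Gamma_j)^m.
\]
Each $(\R\setminus\Gamma_j)^m$ is a disjoint union of open cubes of side $3\tau$. Take those cubes that meet $K$. There are finitely many, and a point lies in at most one for each $j$.
\end{proof}

\subsection{Action graphs}
The graph $\cG_\sigma$ may have loops and multiple edges. A set $I\subseteq V$ is \emph{independent} if $\sigma(s)I\cap I=\varnothing$ for all $s\in S$, and $\alpha(\cG_\sigma)$ is the largest size of such a set.

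\section{The properties of the hard-core system}\label{sec3}

In this section $\Sigma$ is a homomorphic sofic approximation of $F_r$, and $\sigma:F_r\to\Sym(V)$ stands for any of its terms.

\subsection{Topological mixing}

\begin{proposition}\label{prop:mixing}
The action is topologically mixing: if $U,U'\subseteq\Xh$ are nonempty and open, then $gU\cap U'\ne\varnothing$ for all but finitely many $g\in F_r$.
\end{proposition}

\begin{proof}
Choose $x\in U$, $x'\in U'$ and a finite set $A\subseteq F_r$ such that a point of $\Xh$ agreeing on $A$ with $x$ or $x'$ lies in $U$ or $U'$, respectively. Put $T=S\cup S^{-1}\cup\{e\}$. If $g\notin ATA^{-1}$, then no pair $\{h,hs\}$ with $s\in S$ meets both $gA$ and $A$. The configuration equal to $gx$ on $gA$, to $x'$ on $A$, and to $0$ elsewhere then belongs to $\Xh$, and hence to $gU\cap U'$.
\end{proof}

\subsection{Topological lower bound}

\begin{proposition}\label{prop:lower}
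We have $\mdim_\Sigma(\Xh)\ge q_\Sigma$.
\end{proposition}

\begin{proof}
Let $I\subseteq V$ be an independent set of maximum size. Extend each $z\in[0,1]^I$ by zero to $V$, and define
\begin{equation}\label{eq:cube}
\varphi_z(v)_g=z_{\sigma(g)^{-1}v}\qquad(v\in V,\ g\in F_r).
\end{equation}
For $s\in S$, the vertices $\sigma(g)^{-1}v$ and $\sigma(s)^{-1}\sigma(g)^{-1}v$ cannot both lie in $I$, so $\varphi_z(v)\in\Xh$. Also $\varphi_z(\sigma(h)v)=h\varphi_z(v)$ for all $h$. Thus $z\mapsto\varphi_z$ maps $[0,1]^I$ continuously into every microstate space.

Let $\cU$ consist of the two sets $\{x:x_e<1\}$ and $\{x:x_e>0\}$. Since $\varphi_z(v)_e=z_v$, any open refinement of $\cU^V$ on a microstate space pulls back to an open cover of $[0,1]^I$ in which no member meets two opposite faces. Lemma \ref{lem:lebesgue} gives $D(\cU,\rho,F,\delta,\sigma)\ge\alpha(\cG_\sigma)$ for all $F$ and $\delta$.
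\end{proof}

\subsection{Topological upper bound}

Let $F\subseteq F_r$ be a finite set containing $S$. To $\varphi\in\Xh^V$ we attach the vector $L(\varphi)=(y,u)\in[0,1]^V\times[-1,1]^{V\times F}$ given by
\[
y_v=\varphi(v)_e,\qquad u_{v,g}=\varphi(v)_g-y_{\sigma(g)^{-1}v}.
\]
The map $L$ is continuous.

\begin{lemma}[Microstates are almost sparse]\label{lem:sparse}
If $\varphi\in\Map(\rho_0,F^{-1},\delta,\sigma)$ and $\tau>0$, then $L(\varphi)$ has at most
\[
\alpha(\cG_\sigma)+2|F|\delta^2\tau^{-2}|V|
\]
coordinates outside $[-\tau,\tau]$.
\end{lemma}

\begin{proof}
For $g\in F$, the microstate condition at $g^{-1}$ reads $\sum_vu_{v,g}^2\le\delta^2|V|$. So the number $B$ of pairs $(v,g)$ with $|u_{v,g}|>\tau$ is at most $|F|\delta^2\tau^{-2}|V|$. Put
\[
I=\{v\in V: y_v>\tau\text{ and }|u_{v,s}|\le\tau\text{ for all }s\in S\}.
\]
If $v\in I$ and $s\in S$, the hard-core rule gives $\varphi(v)_s=0$. Hence $y_{\sigma(s)^{-1}v}=|u_{v,s}|\le\tau$, and $\sigma(s)^{-1}v\notin I$. Thus $I$ is independent. At most $|I|+B$ of the numbers $y_v$ exceed $\tau$, so the total count is at most $\alpha(\cG_\sigma)+2B$.
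\end{proof}

\begin{proposition}\label{prop:upper}
We have $\mdim_\Sigma(\Xh)\le q_\Sigma$.
\end{proposition}

\begin{proof}
Let $\cU$ be a finite open cover of $\Xh$. Since $\cU$ has a Lebesgue number for $\rho$, there are a finite set $F\supseteq S$ and $\tau>0$ with the following property: a subset of $\Xh$ on which each coordinate $x_g$, $g\in F$, varies by at most $6\tau$ is contained in a member of $\cU$.

Let $\delta>0$ and $M=\Map(\rho,F^{-1},\delta,\sigma)$. Apply Lemma \ref{lem:grids} to $L(M)$, with $k$ the integer part of the bound in Lemma \ref{lem:sparse}. The preimages of the cubes form a finite open cover of $M$ of order at most $k$. On each preimage,
\[
\varphi(v)_g=y_{\sigma(g)^{-1}v}+u_{v,g}\qquad(v\in V,\ g\in F)
\]
varies by at most $6\tau$. So this cover refines $\cU^V$, and
\[
\frac{D(\cU,\rho,F^{-1},\delta,\sigma)}{|V|}\le\frac{\alpha(\cG_\sigma)}{|V|}+2|F|\delta^2\tau^{-2}.
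\]
Here $F$ and $\tau$ depend only on $\cU$. Take the upper limit along $\Sigma$ and let $\delta\to0$.
\end{proof}

Propositions \ref{prop:lower} and \ref{prop:upper} prove \eqref{eq:formula}.

\subsection{The metric statement}

Theorem \ref{thm:main} does not depend on this subsection. Let $N_\varepsilon(F,\delta,\sigma)$ be the largest size of a subset of $\Map(\rho_0,F,\delta,\sigma)$ in which distinct elements $\varphi,\psi$ satisfy $\max_v|\varphi(v)_e-\psi(v)_e|>\varepsilon$, and put
\[
h^\varepsilon=\inf_{F,\delta}\,\limsup_{n\to\infty}\frac{\log N_\varepsilon(F,\delta,\sigma_n)}{|V_n|}.
\]
The \emph{lower and upper sofic metric mean dimensions} for $\rho_0$ are the lower and upper limits of $h^\varepsilon/|\log\varepsilon|$ as $\varepsilon\to0$.

\begin{proof}[End of the proof of Theorem \ref{thm:formula}]
Let $0<\varepsilon<1/2$. The microstates \eqref{eq:cube} with all $z_v\in2\varepsilon\Z$ show that $N_\varepsilon(F,\delta,\sigma)\ge(2\varepsilon)^{-\alpha(\cG_\sigma)}$ for all $F$ and $\delta$.

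Conversely, separated microstates have different vectors $(\lfloor\varphi(v)_e/\varepsilon\rfloor)_{v\in V}$. For $\varphi\in\Map(\rho_0,S^{-1},\delta,\sigma)$, Lemma \ref{lem:sparse} with $\tau=\varepsilon/2$ shows that this vector has at most $\kappa=\alpha(\cG_\sigma)+8r\delta^2\varepsilon^{-2}|V|$ nonzero entries. Choosing their positions and then their values gives $N_\varepsilon(S^{-1},\delta,\sigma)\le2^{|V|}\varepsilon^{-\kappa}$. Therefore
\[
q_\Sigma|\log(2\varepsilon)|\le h^\varepsilon\le\log2+q_\Sigma|\log\varepsilon|,
\]
and $h^\varepsilon/|\log\varepsilon|\to q_\Sigma$.
\end{proof}

\section{A bipartite sofic approximation}\label{sec4}

From here on $r=2$ and $S=\{a,b\}$. The \emph{double cover} of a homomorphism $\sigma:F_2\to\Sym(V)$ is the action $\widetilde\sigma$ on $V\times\Z/2\Z$ given by
\[
\widetilde\sigma(g)(v,i)=(\sigma(g)v,\ i+|g|).
\]
Here $|g|$ is the word length, which is additive modulo $2$.

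\begin{proposition}\label{prop:bip}
If $(\sigma_n)$ is a homomorphic sofic approximation of $F_2$, then so is $\widetilde\Sigma=(\widetilde\sigma_n)$, and $q_{\widetilde\Sigma}=1/2$.
\end{proposition}

\begin{proof}
The first claim follows from $|\Fix(\widetilde\sigma_n(g))|\le2|\Fix(\sigma_n(g))|$. The set $V_n\times\{0\}$ is independent and contains half of the vertices. No independent set is larger, because it is disjoint from its image under $\widetilde\sigma_n(a)$.
\end{proof}

\section{A uniform random sofic approximation}\label{sec5}

Fix $n\ge1$ and a set $V_n$ of $d=20n$ points. Let $\sigma:F_2\to\Sym(V_n)$ be the random homomorphism for which $\sigma(a)$ and $\sigma(b)$ are independent uniform permutations.

\begin{lemma}\label{lem:moment}
The number $Z$ of independent sets of size $9n$ in $\cG_\sigma$ satisfies $\E Z\le3^{-n}$.
\end{lemma}

\begin{proof}
A uniform permutation maps a given set of size $9n$ into its complement with probability $\binom{11n}{9n}/\binom{20n}{9n}$. Hence
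\[
\E Z=\binom{11n}{2n}^2\Big/\binom{20n}{9n}.
\]
The bound $\binom mk\le(\mathrm em/k)^k$, with $\mathrm e<2.72$, gives $\binom{11n}{2n}\le15^{2n}$. Choosing $9$ points from each of $n$ blocks of size $20$ gives $\binom{20n}{9n}\ge\binom{20}9^n$. Finally, $3\cdot15^4=151875<167960=\binom{20}9$.
\end{proof}

\begin{lemma}\label{lem:fix}
For every $w\in F_2\setminus\{e\}$ we have $\E|\Fix(\sigma(w))|\le|w|^2$.
\end{lemma}

\begin{proof}
A \emph{cycle} for a nonempty reduced word $t_k\cdots t_1$ is a sequence of distinct points $v_0,\dots,v_{k-1}$ such that, with $v_k=v_0$,
\[
\sigma(t_i)v_{i-1}=v_i\qquad(1\le i\le k).
\]
We claim that the expected number of cycles is at most $1$. We may assume $k\le d$. There are $(d)_k=d(d-1)\cdots(d-k+1)$ candidate sequences. For a given candidate, each equation prescribes one value of $\sigma(a)$ or of $\sigma(b)$. No prescription is repeated: two equations involve the same pair of points only if $k=2$, and then they coincide only if $t_2=t_1^{-1}$. So if $p$ of the letters are $a^{\pm1}$, the candidate is a cycle with probability $0$ or
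\[
\frac1{(d)_p\,(d)_{k-p}}\le\frac1{(d)_k}.
\]
This proves the claim.

Now let $w=t_\ell\cdots t_1$ be reduced. If $\sigma(w)v=v$, the path $v_i=\sigma(t_i\cdots t_1)v$ has a first repetition $v_j=v_i$, where $0\le i<j\le\ell$. Then $v_i,\dots,v_{j-1}$ is a cycle for $t_j\cdots t_{i+1}$, and $v$ is determined by $i$ and this cycle. Summing the claim over the at most $\ell^2$ pairs $(i,j)$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:unif}
There is a homomorphic sofic approximation $\Sigma_{\rm unif}$ of $F_2$ with $1/5\le q_{\Sigma_{\rm unif}}\le9/20$.
\end{proposition}

\begin{proof}
Write $F_2\setminus\{e\}=\{w_1,w_2,\dots\}$. By Lemmas \ref{lem:moment} and \ref{lem:fix},
\[
\E\Bigl[Z+\sum_{j\ge1}\frac{|\Fix(\sigma(w_j))|}{2^{j+1}|w_j|^2}\Bigr]\le\frac13+\frac12<1.
\]
Let $\sigma_n$ be an outcome for which the bracket is less than $1$. Then $Z=0$, so $\alpha(\cG_{\sigma_n})<9n=\frac9{20}|V_n|$. Moreover $|\Fix(\sigma_n(w_j))|\le2^{j+1}|w_j|^2$ for every $j$. This bound does not depend on $n$, so $\Sigma_{\rm unif}=(\sigma_n)$ is a sofic approximation.

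If $I$ is a maximal independent set, then every vertex lies in $I$, is one of the at most $4|I|$ neighbours of $I$, or carries a loop. Thus
\[
|V_n|\le5\alpha(\cG_{\sigma_n})+|\Fix(\sigma_n(a))|+|\Fix(\sigma_n(b))|,
\]
which gives $q_{\Sigma_{\rm unif}}\ge1/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Sigma_{\rm unif}$ from Proposition \ref{prop:unif} and let $\Sigma_{\rm bip}$ be its double cover, so that $q_{\Sigma_{\rm bip}}=1/2$ by Proposition \ref{prop:bip}. Formula \eqref{eq:formula} gives the stated mean dimensions, and Proposition \ref{prop:mixing} gives mixing.
\end{proof}

\end{document}
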